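\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dr}{\partial}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison of caloric measures]{On the comparison of caloric measures and the necessity of the half-time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compare caloric measures with one another, rather than with surface measure, on time-varying domains $\{y>\psi(x,t)\}$ with $\psi$ merely in $Lip(1,1/2)$. We prove that the caloric measures of two different diffusivities lie in the same $A_\infty$ class if and only if $D_t^{1/2}\psi\in BMO$, and that their singular parts are mutually singular. The dimension and the H\"older constant of $\psi$ in time are arbitrary, while the spatial Lipschitz constant is assumed small. Hence, if $D_t^{1/2}\psi\notin BMO$, the Dirichlet problem for a system with two diffusivities is not solvable in $L^p(\mu)$ for any finite $p$ and any boundary measure $\mu$. In one space dimension we determine exactly when the caloric measures of two arbitrary $Lip(1/2)$ boundaries are absolutely continuous, singular, or $A_\infty$ with respect to each other.
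\end{abstract}

\maketitle

\section{Introduction}

Half a derivative in time enters the theory of parabolic boundary value problems through the solution and through the boundary. This paper is about the boundary. Let $n\ge1$ and let
$\Omega=\{(x,y,t)\in\R^{n-1}\times\R\times\R:\ y>\psi(x,t)\}$, where
\begin{equation}\label{lip}
|\psi(x,t)-\psi(x',t')|\le \varepsilon|x-x'|+L|t-t'|^{1/2}.
\end{equation}
We identify $\dr\Omega$ with $\R^{n-1}\times\R$ and write $\sigma$ for Lebesgue measure there. For $\kappa>0$ let $\omega^\kappa$ be the caloric measure of $\Omega$ with diffusivity $\kappa$ and pole at infinity (see Section \ref{S:green}), and put $\omega=\omega^1$. These measures are doubling.

Dahlberg \cite{Da} proved that harmonic measure of a Lipschitz domain is an $A_\infty$ weight. Kaufman and Wu \cite{KW} showed that, in contrast, $\omega$ can be singular under \eqref{lip}. After the work of Lewis and Silver \cite{LS}, Lewis and Murray \cite{LM} proved that $\omega^\kappa\in A_\infty(\sigma)$ if
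\begin{equation}\label{LM}
D_t^{1/2}\psi\in BMO(\R^{n-1}\times\R),
\end{equation}
with $BMO$ taken over parabolic cubes. The $L^2$ theory for small $BMO$ norm is due to Hofmann and Lewis \cite{HL}. Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN} proved the converse of the Lewis--Murray theorem, so that
\begin{equation}\label{known}
\omega^\kappa\in A_\infty(\sigma)\iff \eqref{LM}\text{ holds}\iff \dr\Omega\text{ is parabolic uniformly rectifiable}.
\end{equation}
A qualitative version, characterizing $\sigma\ll\omega$, has recently appeared in \cite{BEFS}.

For the Regularity problem, Dindo\v{s} \cite{D1} showed on cylinders that the half-time derivative of the \emph{solution} can be left out of the definition, which makes it possible to pose the problem on time-varying domains. In \cite{D2} he showed that without \eqref{LM} the space of data may depend on the coordinates.

All these results take $\sigma$ as the reference measure. For a single equation one can avoid \eqref{LM} by giving up $\sigma$, since the Dirichlet problem is always solvable in $L^p$ of the equation's own caloric measure. This leads to the following question:
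\begin{center}\it
Is the half-time derivative of the boundary needed only because we insist on surface measure, or do the equations themselves force it?
\end{center}

Our main result is that two diffusivities already force it. The proof has to compare two measures that may both be singular, and we do this by means of relative entropy. If $\F$ is a finite partition of a parabolic dyadic cube $Q_0$ into dyadic cubes, set
$$H_\F(\omega|\mu)=\sum_{Q\in\F}\frac{\omega(Q)}{\omega(Q_0)}\log\frac{\omega(Q)/\omega(Q_0)}{\mu(Q)/\mu(Q_0)}\ \ge 0.$$

\begin{theorem}\label{T1}
Let $n\ge1$, $L>0$ and $0<\kappa\ne1$. There are $\varepsilon_0>0$ and $C$, depending only on $n,L,\kappa$, such that if $\psi$ satisfies \eqref{lip} with $\varepsilon\le\varepsilon_0$, then for all $Q_0$ and $\F$
\begin{equation}\label{main}
H_\F(\omega|\sigma)\le C\big(1+H_\F(\omega|\omega^\kappa)\big).
\end{equation}
Consequently:
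\begin{itemize}
\item[(i)] $\omega\in A_\infty(\omega^\kappa)$ if and only if $D_t^{1/2}\psi\in BMO$;
\item[(ii)] the part of $\omega$ that is singular to $\sigma$ is also singular to $\omega^\kappa$.
\end{itemize}
\end{theorem}

Rescaling time gives (i) and (ii) for any two distinct diffusivities. Below, $N$ is the non-tangential maximal function with a fixed large aperture.

\begin{corollary}\label{C1}
Let $\psi$ and $\kappa$ be as in Theorem \ref{T1}. Consider the Dirichlet problem
$$\dr_tu_0=\Delta u_0,\quad \dr_tu_1=\kappa\Delta u_1\quad\text{in }\Omega,\qquad u=(u_0,u_1)=f\quad\text{on }\dr\Omega .$$
Then \eqref{LM} holds if and only if there are a non-zero Radon measure $\mu$ on $\dr\Omega$ and $1<p<\infty$ such that $\|N(u)\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)}$ for all $f\in C_c(\dr\Omega;\R^2)$.
\end{corollary}

When $n=1$, changing the diffusivity amounts to multiplying $\psi$ by a constant. In this case we can compare two arbitrary boundaries.

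\begin{theorem}\label{T2}
Let $n=1$, let $\psi_0,\psi_1$ be $Lip(1/2)$ functions with constant $L$, and let $\omega_j$ be the caloric measure of $\{y>\psi_j(t)\}$. For an interval $I$ put
$$\beta(I)^2=\inf_{c\in\R}\frac1{\omega_0(3I)}\int_{3I}\frac{|\psi_1-\psi_0-c|^2}{|I|}\,d\omega_0 .$$
Given $Q_0$ and $\F$, let $\mathcal S$ be the family of dyadic $I\subset Q_0$ that strictly contain a member of $\F$. Then, with constants depending only on $L$,
\begin{equation}\label{CM}
1+H_\F(\omega_0|\omega_1)\ \approx\ 1+\sum_{I\in\mathcal S}\beta(I)^2\,\frac{\omega_0(I)}{\omega_0(Q_0)}.
\end{equation}
Consequently, with all sums taken over dyadic intervals:
\begin{itemize}
\item[(i)] $\omega_0\in A_\infty(\omega_1)$ if and only if $\sum_{I\subset Q}\beta(I)^2\omega_0(I)\le C\omega_0(Q)$ for all dyadic $Q$;
\item[(ii)] the restriction of $\omega_0$ to $\{t:\sum_{I\ni t,\,|I|\le1}\beta(I)^2<\infty\}$ is absolutely continuous with respect to $\omega_1$, and its restriction to the complement is singular to $\omega_1$.
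\end{itemize}
\end{theorem}

\noindent{\it Remark 1.} For $\psi_0=0$ the condition in Theorem \ref{T2}(i) is Strichartz's form \cite{S} of \eqref{LM} for $\psi_1$. So this case recovers the one-dimensional versions of the characterizations in \cite{LM,BHMN,BEFS}, none of which is used in the proof. In general the theorem is of Cameron--Martin type: it identifies the deformations of a rough boundary that preserve the class of its caloric measure. It is similar in spirit to the $BMO$ Teichm\"uller theory of \cite{AZ}.\medskip

\noindent{\it Remark 2.} Theorem \ref{T1} requires no smallness in time. The condition on $\varepsilon$ is void for $n=1$. It holds locally, after a spatial rotation, on any $Lip(1,1/2)$ domain whose spatial normal is continuous. We do not know whether the theorem is true for large $\varepsilon$.\medskip

The closest earlier result we know that compares two singular caloric measures is due to Wu \cite{W}. She proved the analogue of Theorem \ref{T1}(ii) for $\omega$ and the caloric measure $\omega^*$ of the opposite time direction. That case is much simpler, and we obtain a quantitative form of it along the way.

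\begin{proposition}\label{P1}
For all $\varepsilon$ and $L$ we have $H_\F(\omega|\sigma)\le H_\F(\omega|\omega^*)+C$. Hence $\omega\in A_\infty(\omega^*)$ if and only if \eqref{LM} holds.
\end{proposition}

Our main idea is to use $r=G/\dr_yG$ as the vertical coordinate, where $G$ is the Green function. This is a partial Legendre transform of $\log G$. When two Green functions are compared at equal values of $r$, their relative entropy becomes the integral of a square (Proposition \ref{P:id}). Hodograph and Legendre transforms are classical in free boundary problems \cite{KN}, and \cite{BHMN} uses the level sets of $G$ itself. The link between $A_\infty$, logarithmic integrals and square functions goes back to \cite{FKP}.

\section{Definitions}

We write $z=(x,t)$, $\|z\|=|x|+|t|^{1/2}$, $Z=(x,y,t)$ and $\delta=\delta(Z)=y-\psi(z)$. The symbols $\nabla$ and $\Delta$ refer to all the spatial variables. Constants depend only on $n,L,\kappa$ and an upper bound for $\varepsilon$, which is $1$ except in Proposition \ref{P1}. They never depend on $Q_0$ or $\F$.

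\subsection{Cubes, $A_\infty$ and entropy}

A dyadic cube $Q\subset\R^{n-1}\times\R$ has spatial side $\ell(Q)=2^{-k}$ and time side $4^{-k}$. Its Whitney region is $W_Q=\{z\in Q,\ \ell(Q)/2<\delta\le\ell(Q)\}$.

For doubling measures, $\omega\in A_\infty(\mu)$ means that $\omega(E)/\omega(Q)\to0$ as $\mu(E)/\mu(Q)\to0$, uniformly over cubes $Q$ and Borel sets $E\subset Q$. It suffices to test dyadic cubes. This is an equivalence relation, and it is equivalent to a reverse H\"older inequality for $d\omega/d\mu$ \cite{CF}.

Given a family $\mathcal B$ of dyadic subcubes of $Q_0$, let $E(\mathcal B)=Q_0\setminus\bigcup\mathcal B$. Let $\F_N(\mathcal B)$ be the partition of $Q_0$ into the maximal cubes that belong to $\mathcal B$ or have side $2^{-N}\ell(Q_0)$.

\begin{lemma}\label{L:meas}
Let $\omega$ and $\mu$ be doubling measures.
\begin{itemize}
\item[(a)] $\omega\in A_\infty(\mu)$ if and only if $\sup_{Q_0,\F}H_\F(\omega|\mu)<\infty$.
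\item[(b)] If $\sup_NH_{\F_N(\mathcal B)}(\omega|\mu)<\infty$, then $\omega\ll\mu$ on $E(\mathcal B)$.
\item[(c)] There are families $\mathcal B_M$, $M\in\mathbb N$, with $\sup_NH_{\F_N(\mathcal B_M)}(\omega|\mu)<\infty$, such that $\bigcup_ME(\mathcal B_M)$ carries the part of $\omega|_{Q_0}$ that is absolutely continuous with respect to $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $\omega(Q_0)=\mu(Q_0)=1$.

(a) If $k=d\omega/d\mu$ satisfies a reverse H\"older inequality, then $H_\F\le\int_{Q_0}k\log k\,d\mu\lesssim1$ by Jensen's inequality. Conversely, if $E$ is a union of members of $\F$, convexity gives $\omega(E)\log(1/\mu(E))\le H_\F+\log2$. Borel sets follow by approximation.

(b) Let $k_N=\omega(Q)/\mu(Q)$ on $Q\in\F_N(\mathcal B)$. Since $u\log u\ge-1$, we have $\int\log^+k_N\,d\omega\le H_{\F_N(\mathcal B)}+1$. By Fatou's lemma $\liminf k_N<\infty$ $\omega$-a.e. On $E(\mathcal B)$ the $k_N$ are the dyadic density ratios, and these tend to infinity almost everywhere for the singular part of $\omega$.

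(c) Take $\mathcal B_M=\{Q:\omega(Q)>M\mu(Q)\}$. By doubling, $k_N\le CM$. The union of the sets $E(\mathcal B_M)$ is the set where the density ratios are bounded.
\end{proof}

\subsection{The Green function and caloric measure}\label{S:green}

There is a continuous function $G=G^\kappa$, positive in $\Omega$ and zero elsewhere, with $\dr_tG=\kappa\Delta G$ in $\Omega$, and a measure $\omega^\kappa$ on $\dr\Omega$ given by
\begin{equation}\label{riesz}
\int\varphi\,d\omega^\kappa=\iint G\,(\dr_t+\kappa\Delta)\varphi\,dZ,\qquad\varphi\in C_c^\infty(\R^{n+1}),
\end{equation}
with the following properties.
\begin{itemize}
\item[(G1)] If $\delta=\delta(Z)\le\delta'=\delta(Z')$ and $\|z-z'\|\le\delta'$, then
$$C^{-1}(\delta/\delta')^{C}\le G(Z)/G(Z')\le C(\delta/\delta')^{c}.$$
\item[(G2)] $\omega^\kappa(Q)\approx\ell(Q)^nG$ on $W_Q$. In particular $\omega^\kappa$ is doubling.
\item[(G3)] On each cube $Q$, the measure $\omega^\kappa/\omega^\kappa(Q)$ is comparable to the parabolic measure of $\dr_t+\kappa\Delta$ with pole at a time-backward corkscrew point of a fixed dilate of $Q$.
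\end{itemize}
For finite poles these are the standard boundary estimates in $Lip(1,1/2)$ domains; see \cite{N} and \cite[Section 3]{BHMN}. One obtains $G$ as a limit of normalized Green functions (compare \cite[Appendix C]{E}), and we fix one such limit. The reflection $t\mapsto-t$ preserves \eqref{lip} and \eqref{LM}, so all our results hold for both directions of time. It also defines $G^*$ and $\omega^*$, with $\dr_tG^*=-\Delta G^*$.

The first part of the next lemma is well known (see \cite{ACS,BHMN}). The second is a strict form of the log-concavity of Brascamp and Lieb \cite{BL}, proved by a two-point maximum principle in the spirit of \cite{Ko}.

\begin{lemma}\label{L:G}
Let $v=\dr_yG$. Then $v\approx G/\delta$ and $|\nabla_xG|\le\varepsilon v$ in $\Omega$. There is $\varepsilon_1>0$ such that $-\dr_y^2\log G\approx\delta^{-2}$ whenever $\varepsilon\le\varepsilon_1$.
\end{lemma}

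\begin{proof}
By (G1) and interior estimates, $G$ has polynomial growth and $|\nabla^i\dr_t^jG|\lesssim\delta^{-i-2j}G$.

Let $h=(h',h_n)$ with $h_n>\varepsilon|h'|$, and let $a>0$. The function $w=(G-(1+a)G(\cdot+h))^+$ is a subsolution on $\R^{n+1}$. By the gradient bound it vanishes outside a strip $\{0<\delta<d\}$. For a suitable $k$ and any $\tau>0$, the number $M=\sup w\,(1+(\|z\|+|y|)/\sqrt\tau)^{-k}$ is finite. Bound $w(\cdot,t)$ by the heat extension of $w(\cdot,t-\tau)$ and integrate first in $y$ across the strip. This gives $M\le Cd\tau^{-1/2}M$, so $w=0$ on taking $\tau$ large. It follows that $h\cdot\nabla G\ge0$. Hence $v\ge0$ and $|\nabla_xG|\le\varepsilon v$.

Fix $Z$. By (G1), on the vertical line over $(x,t-\delta^2)$ the function $G$ increases by at least $cG(Z)$ between the heights $c\delta$ and $\delta$. So $v\gtrsim G(Z)/\delta$ at some point of this segment, and Harnack's inequality gives $v(Z)\gtrsim G(Z)/\delta$.

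For the last claim, consider the class of all pairs $(\psi,G)$ where $G$ is a positive solution satisfying (G1) with the given constants. It is invariant under translations and parabolic dilations. After normalizing $\psi(0)=0$ and $G=1$ at height $1$ above the origin, it is compact for locally uniform convergence. What we have proved so far applies to every member.

Suppose first that $\varepsilon=0$, so $G=G(y,t)$. Put $p=\dr_y\log G$ and $R=G(y-1,t)/G(y,t)$. Then $0\le R\le1$, $R=0$ for $\delta\le1$, and $R\to1$ as $\delta\to\infty$, uniformly in the class. For $\delta>1$ we have $R_t=\kappa(R_{yy}+2pR_y)$. Take the supremum of $R(y_1,t)-R(y_2,t)$ over $\psi(t)<y_1<y_2$ and over all members with $\varepsilon=0$. If it were positive, compactness would show that it is attained with $\psi(t)+1<y_1<y_2$. In that region the difference solves a parabolic equation in $(y_1,y_2,t)$. By the strong maximum principle it would be constant on the time slice, which is false near $y_1=y_2$.

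Thus $R$ is non-decreasing in $y$. By scaling the same holds for every shift in place of $1$, so $q=-p_y\ge0$. Moreover $q_t=\kappa(q_{yy}+2pq_y-2q^2)$. If $q$ vanished at a point it would vanish on a whole time slice, contradicting $p\approx1/\delta$. So $q>0$.

Finally, if the lower bound failed, there would be members of the class with $\varepsilon\le1/k$ and points where $-\delta^2\dr_y^2\log G\le1/k$. A normalized limit would have $\varepsilon=0$ and $q\le0$ at an interior point, a contradiction.
\end{proof}

We say that $f$ has \emph{order} $a$ if $|\nabla^i\dr_t^jf|\lesssim\delta^{a-i-2j}$ for all $i,j\ge0$. By Lemma \ref{L:G} the function
$$r=G/v$$
is comparable to $\delta$ and has order $1$.

\subsection{Cutoff functions and square functions}\label{S:cut}

Here $G=G^1$. Fix $Q_0$ and $\F$, and normalize $\omega(Q_0)=1$. Put $dm=Gr^{-2}dZ$, so that $m(W_Q)\approx\omega(Q)$ by (G2).

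Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Let $\theta$ be a smooth probability density supported in $\{\|z\|<1\}$ with $\theta(0)>0$, and let $\theta_r=r^{-n-1}\theta(x/r,t/r^2)$. Define
$$\chi_Q=\eta\big(r/\ell(Q)\big)\,(\theta_r*1_Q)(z),\qquad \zeta=\chi_{Q_0}-\sum_{Q\in\F}\chi_Q,\qquad \mathcal E(f)=\int_\Omega\zeta\,|f|^2\,dm .$$
Then $\zeta\in C_c^\infty(\Omega)$ and $0\le\zeta\le1$. Each $\chi_Q$ has order $0$. For a large constant $C_0$, outside the set
$$B_Q=\{\delta\le C_0\ell(Q),\ \dist(z,\dr Q)\le C_0\delta\}$$
the function $\chi_Q$ is locally constant and equals the indicator of $\{z\in Q,\ \delta\le\ell(Q)\}$.

Since $\omega$ is doubling, the $2^{-j}\ell(Q)$-neighbourhood of $\dr Q$ has $\omega$-measure at most $C2^{-cj}\omega(Q)$. Summing over the layers $\delta\approx2^{-j}\ell(Q)$ we get, for $k\ge0$,
\begin{gather}
\int_{B_Q}\big(1+|\log(\delta/\ell(Q))|\big)\,dm\lesssim\omega(Q),\label{thin1}\\
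m\big(\{\delta\le C\ell(Q),\ \dist(z,\dr Q)\le C\min(2^k\delta,\ell(Q))\}\big)\lesssim(1+k)\,\omega(Q).\label{thin2}
\end{gather}

We write $f\equiv g$ if $\iint\zeta\,(f-g)=O(1)$, the integral being taken against Lebesgue measure in the coordinates in use. For a large fixed $K$ and $k\ge0$, let $M_kf(Z)$ be the $L^2(m)$ average of $f$ over
$$N_k(Z)=\{Z':\ \|z'-z\|\le K\delta(Z),\ \ K^{-1}\le2^k\delta(Z')/\delta(Z)\le K\}.$$
For $Z\in W_Q$ we have $m(N_k(Z))\approx\omega(Q)$, uniformly in $k$.

\begin{lemma}\label{L:cut}
\begin{itemize}
\item[(a)] If $|f|\lesssim v$ then $\nabla f\equiv0$. If $|f|\lesssim rv$ then $\dr_tf\equiv0$.
\item[(b)] If $|f|\lesssim1$ then $\mathcal E(M_kf)\lesssim\mathcal E(f)+1+k$.
\item[(c)] If $|f|\lesssim1$ then $\mathcal E(f)=\sum_{Q\in\mathcal S}\int_{W_Q}|f|^2dm+O(1)$, where $\mathcal S$ is as in Theorem \ref{T2}.
\end{itemize}
\end{lemma}

\begin{proof}
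By \eqref{thin1} the sum of $m(B_Q)$ over $Q\in\F\cup\{Q_0\}$ is $O(1)$. This gives (a) after an integration by parts. It also gives (c), because outside these sets $\zeta$ is the indicator of $\bigcup_{Q\in\mathcal S}W_Q$.

For (b), Fubini's theorem gives $\mathcal E(M_kf)\lesssim\mathcal E(f)+m(B)$, where $B$ is the set of $Z'$ with $\zeta(Z')\ne1$ that lie in $N_k(Z)$ for some $Z$ with $\zeta(Z)\neq0$. Join $Z$ to $Z'$ by moving at constant $\delta$ to the point above $z'$, and then vertically. This path meets some $B_Q$, since otherwise $\zeta$ would be identically $0$ or $1$ on it. Hence $Z'$ belongs to the set in \eqref{thin2} for that $Q$, and $m(B)\lesssim1+k$.
\end{proof}

\section{Relative entropy as a solid integral}

\subsection{The basic formula}

We say that $A$ is \emph{adapted} to a doubling measure $\mu$ if $\nabla A$ has order $-1$, $\dr_tA$ has order $-2$, and $A=\log(\mu(Q)/\omega(Q))+O(1)$ on every $W_Q$. For example, $-\log v$ is adapted to $\sigma$. Put $\cD f=G\dr_tf-\nabla G\cdot\nabla f$.

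\begin{lemma}\label{L:ent}
If $A$ is adapted to $\mu$, then
\begin{equation}\label{ent1}
H_\F(\omega|\mu)=-\iint\zeta\,\cD A\,dZ+O(1).
\end{equation}
Moreover, with $U=Ge^A$,
\begin{equation}\label{ent2}
H_\F(\omega|\mu)+\mathcal E(r\nabla A)=-\iint\zeta\,\frac GU\,(\dr_tU-\Delta U)\,dZ+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla G|\lesssim G/\delta$ is locally integrable, \eqref{riesz} says that $\iint\cD\varphi=\int\varphi\,d\omega$. We claim that $\iint\cD\chi_Q=\omega(Q)$. For small $h$ put
$$\varphi_h=\chi_Q+\eta(r/h)\,(\theta_h*1_Q-\chi_Q).$$
Near $\dr\Omega$ this equals $(\theta_h*1_Q)(z)$, so it extends to a test function. As $\omega(\dr Q)=0$, we get $\iint\cD\varphi_h\to\omega(Q)$. Also
$$\iint|\cD(\varphi_h-\chi_Q)|\lesssim\omega(\{\dist(z,\dr Q)\le Ch\})+m(B_Q\cap\{r\le2h\})\to0,$$
which proves the claim.

On $B_Q$ the function $A$ differs from $\log(\mu(Q)/\omega(Q))$ by $O(1+|\log(\delta/\ell(Q))|)$. So \eqref{thin1} and the claim give
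$$\iint A\,\cD\chi_Q=\omega(Q)\log\frac{\mu(Q)}{\omega(Q)}+O(\omega(Q)).$$
Since $\iint\cD(\zeta A)=0$, we have $-\iint\zeta\,\cD A=\iint A\,\cD\zeta$. Summing over the cubes in the definition of $\zeta$ yields \eqref{ent1}. Then \eqref{ent2} follows from Lemma \ref{L:cut}(a) and the identity
\[\frac GU(\dr_tU-\Delta U)=\cD A-G|\nabla A|^2-\divg(G\nabla A).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $v^*=\dr_yG^*$, a positive solution of the adjoint equation. Apply \eqref{ent1} to $-\log v$ and to $\log(v^*/v)$, which is adapted to $\omega^*$. This gives
$$H_\F(\omega|\sigma)-H_\F(\omega|\omega^*)=\iint\zeta\,\cD\log v^*+O(1).$$
Now $\cD\log v^*\equiv G(\dr_t+\Delta)\log v^*=-G|\nabla\log v^*|^2\le0$. The $A_\infty$ statement follows from Lemma \ref{L:meas}(a) and \eqref{known}.
\end{proof}

\subsection{Legendre coordinates}

Assume that $\varepsilon\le\varepsilon_1$. Consider $G(x,y,t)=G^\kappa(x,\sqrt\kappa\,y,t)$, which solves
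\begin{equation}\label{aniso}
\dr_tG=\dr_y^2G+\kappa\Delta_xG\quad\text{in }\{y>\psi/\sqrt\kappa\},
\end{equation}
and again put $v=\dr_yG$ and $r=G/v$. By Lemma \ref{L:G}, $\dr_yr=-r^2\dr_y^2\log G\approx1$. Hence $(x,y,t)\mapsto(x,r,t)$ is a diffeomorphism onto the half-space $\U=\{r>0\}$, and it preserves the orders of functions. Let $y=Y(x,r,t)$ be its inverse and let $J=Y_r\approx1$.

On $\U$, the subscripts $r,t$ and the symbol $\nabla_x$ denote derivatives in the new coordinates. The old derivatives are
$$\dr_y=J^{-1}\dr_r,\qquad\hat\nabla=\nabla_x-(\nabla_xY)\dr_y,\qquad\hat\dr_t=\dr_t-Y_t\dr_y .$$
Put $\lambda=\log v$, $\Pi=\hat\nabla G/v$ and $V=\hat\dr_tG/v$. Applying the three operators to $G=rv$ gives
\begin{equation}\label{leg1}
J=1+r\lambda_r,\qquad\Pi=r\nabla_x\lambda-\nabla_xY,\qquad V=r\lambda_t-Y_t .
\end{equation}
Differentiating the last two identities in $r$ and using the first, we find
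\begin{equation}\label{leg2}
\Pi_r=\nabla_x\lambda,\qquad V_r=\lambda_t .
\end{equation}
Equation \eqref{aniso} reads $V=\dr_y\lambda+\kappa(\hat\nabla\cdot\Pi+\Pi\cdot\hat\nabla\lambda)$. By \eqref{leg1} and \eqref{leg2} this is
\begin{equation}\label{leg3}
V=\frac{\lambda_r}J+R,\qquad R=\kappa\Big(\divg_x\Pi+\frac{2\Pi\cdot\nabla_x\lambda-r|\nabla_x\lambda|^2+|\Pi|^2\lambda_r}{J}\Big).
\end{equation}
Note that $r\lambda_r/J=1-1/J$.

Now take two such functions $G_0$ and $G_1$, with diffusivities $\kappa_0=1$ and $\kappa_1$, possibly different boundaries, and measures $\omega_0,\omega_1$. We identify both domains with $\U$ and index the quantities above by $j=0,1$. Quantities without an index, including $\zeta$, $m$ and $\mathcal E$, belong to $G_0$. Thus $dm=Jv\,dr\,dz/r$. Lemma \ref{L:cut}(a) holds, with the same proof, in each of the three coordinate systems. Put
$$A=\lambda_1-\lambda_0,\qquad e=J_1-J_0=rA_r .$$
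By \eqref{leg3},
\begin{equation}\label{dV}
V_1-V_0=\frac{e}{rJ_0J_1}+R_1-R_0 .
\end{equation}

\begin{proposition}\label{P:id}
We have
$$H_\F(\omega_0|\omega_1)=\iint_\U\zeta\,v\,\Big(\frac{e^2}{rJ_0J_1}-\mathcal R\Big)\,dr\,dz+O(1),$$
where
$$\mathcal R=J(R_1-R_0)+eR_0-J\,\Pi\cdot\nabla_xA+\Pi\cdot(r\nabla_x\lambda-\Pi)A_r .$$
In particular $\mathcal R=0$ if $n=1$.
\end{proposition}

\begin{proof}
By (G2), $A$ is adapted to $\omega_1$. Since $dZ=J\,dr\,dz$, the integrand in \eqref{ent1} becomes
$$J\,\cD A=v\big[rJA_t-(1+rY_t)A_r-J\,\Pi\cdot\nabla_xA+(\Pi\cdot\nabla_xY)A_r\big].$$
By \eqref{leg1}, the last two terms in the bracket are the last two terms of $\mathcal R$. By \eqref{leg1} and \eqref{leg3} we have $1+rY_t=r^2\lambda_t+1/J-rR_0$. So the first two terms contribute
$$rvA_t+r^2(v_rA_t-v_tA_r)-\frac{vA_r}{J}+veR_0 .$$
By Lemma \ref{L:cut}(a),
$$r^2(v_rA_t-v_tA_r)=(r^2vA_t)_r-(r^2vA_r)_t-2rvA_t\equiv-2rvA_t .$$
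Next, $A_t=(V_1-V_0)_r$ and $(rv)_r=vJ$. Integrating by parts and using \eqref{dV},
$$-rvA_t\equiv vJ(V_1-V_0)=\frac{vA_r}{J_1}+vJ(R_1-R_0).$$
Finally $A_r(1/J_1-1/J_0)=-e^2/(rJ_0J_1)$. Adding these up proves the formula.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $g=\psi_1-\psi_0$ and $\omega=\omega_0$. Regard $\beta$ as the bounded function equal to $\beta(I)$ on $W_I$. By Lemma \ref{L:cut}(c), \eqref{CM} is equivalent to $1+H\approx1+\mathcal E(\beta)$, where $H=H_\F(\omega_0|\omega_1)$.\medskip

\noindent{\it The lower bound for $H$.} Proposition \ref{P:id} gives $\mathcal E(e)\lesssim1+H$. The function $w=Y_1-Y_0$ on $\U$ satisfies $w=g+O(r)$. By \eqref{leg1} and \eqref{leg2},
\begin{equation}\label{w}
w_r=e,\qquad w_t=r(V_1-V_0)_r-(V_1-V_0).
\end{equation}
Here $V_1-V_0=O(|e|/r)$ by \eqref{dV}. Fix $\phi\in C_c^\infty(1,2)$ with integral one, and let $\bar w(r,t)=\int\phi(u)w(ru,t)\,du$. After an integration by parts in $u$, \eqref{w} gives
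$$|\bar w_r(r,t)|+r|\bar w_t(r,t)|\lesssim\int_1^2|e(ru,t)|\,du .$$

Let $c_I$ be the Lebesgue mean of $\bar w(\ell(I),\cdot)$ over $I$. If $I'$ is a child or a neighbour of $I$, it follows that $|c_I-c_{I'}|\lesssim\ell(I)e_I$, where $e_I$ is the $L^2$ average of $e$ over a fixed enlargement of $W_I$. For $t\in3I$ let $I_k(t)$ be the dyadic interval containing $t$ with $\ell(I_k(t))=2^{-k}\ell(I)$. Then $c_{I_k(t)}\to g(t)$, and therefore
$$|g(t)-c_I|\lesssim\ell(I)\sum_{k\ge0}2^{-k}e_{I_k(t)} .$$
Take the $L^2(\omega)$ average over $3I$ and recall that $\omega(I')\approx m(W_{I'})$. We obtain $\beta\lesssim\sum_k2^{-k}M_ke$. By Lemma \ref{L:cut}(b), $\mathcal E(\beta)\lesssim1+\mathcal E(e)\lesssim1+H$.\medskip

\noindent{\it The upper bound for $H$.} Here we work in the original coordinates $(y,t)$. We use the change of variables of Dahlberg, Kenig, Ne\v{c}as and Stein (see \cite{HL}), but mollify with respect to $\omega$. Put
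$$\Theta(y,t)=\frac{\int\theta_{cr}(t-t')g(t')\,d\omega(t')}{\int\theta_{cr}(t-t')\,d\omega(t')},$$
with $c$ so small that $|\Theta-g|\le\delta/2$. Subtracting a constant from $g$ does not change the derivatives of $\Theta$. As $\omega$ is doubling, it follows that $\Theta_y$ and $r\Theta_t$ have order $0$, and that
$$|\Theta_y|+r|\Theta_{yy}|+r|\Theta_t|\lesssim b:=M_0\beta .$$

Let $U(y,t)=G_1(y+\Theta,t)$. The function $\tilde A=\log(U/G)$ is adapted to $\omega_1$; put $a=r|\tilde A_y|$. With primes denoting spatial derivatives of $G_1$ at $(y+\Theta,t)$,
$$U_t-U_{yy}=G_1'\,(\Theta_t-\Theta_{yy})-G_1''\,(2\Theta_y+\Theta_y^2).$$
Differentiating $U=Ge^{\tilde A}$ once and twice in $y$ gives
$$\frac{G_1'}{U}=\frac{G_y}G+O\Big(\frac{a+b}r\Big),\qquad\frac{G_1''}U=\frac{G_{yy}}G+\tilde A_{yy}+O\Big(\frac{a+b}{r^2}\Big).$$
Hence
$$\frac GU(U_t-U_{yy})=G_y\Theta_t-G_y\Theta_{yy}-2G_{yy}\Theta_y-2G\tilde A_{yy}\Theta_y+O\big(b(a+b)Gr^{-2}\big).$$
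By Lemma \ref{L:cut}(a) we have $G_y\Theta_t\equiv G_t\Theta_y=G_{yy}\Theta_y$ and $-G_y\Theta_{yy}\equiv G_{yy}\Theta_y$. So the first three terms cancel. The fourth is $\equiv2\tilde A_y(G\Theta_y)_y=O(abGr^{-2})$. Now \eqref{ent2} gives
$$H+\mathcal E(a)\lesssim1+\mathcal E(b)+\mathcal E(a)^{1/2}\mathcal E(b)^{1/2},$$
and so $H\lesssim1+\mathcal E(b)\lesssim1+\mathcal E(\beta)$. This proves \eqref{CM}.\medskip

Part (i) follows from \eqref{CM} and Lemma \ref{L:meas}(a). For (ii), let $\Sigma(t)=\sum_{t\in I\subset Q_0}\beta(I)^2$. With $\mathcal B_M$ as in Lemma \ref{L:meas}(c), \eqref{CM} shows that $\Sigma$ is $\omega_0$-integrable on $E(\mathcal B_M)$. So $\{\Sigma<\infty\}$ carries the absolutely continuous part of $\omega_0$.

Conversely, let $\mathcal B$ consist of the $I$ with $\sum_{I\subset I'\subset Q_0}\beta(I')^2>M$. For $\F=\F_N(\mathcal B)$ the sum in \eqref{CM} is at most $M$. By Lemma \ref{L:meas}(b), $\omega_0\ll\omega_1$ on $E(\mathcal B)=\{\Sigma\le M\}$.\qed

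\section{Proof of Theorem \ref{T1}}

Let $G_0=G^1$ and $G_1(x,y,t)=G^\kappa(x,\sqrt\kappa\,y,t)$, and put $H=H_\F(\omega|\omega^\kappa)$. We assume $\varepsilon\le\min(\varepsilon_1,1)$, and no constant below depends on $\varepsilon$. By Lemma \ref{L:G}, $|\Pi_j|\lesssim\varepsilon$.

The new difficulty is the term $\mathcal R$. It is linear in the second derivatives of the $G_j$, while only their squares can be summed. We first show that such linear terms become quadratic after integration.

\subsection{Linear terms}

Let $\alpha_j=r^2|\nabla^2G_j|/G_j$, where the Hessian is taken in the variables $(x,y)$. Put
$$s=M_0\alpha_0+M_0\alpha_1,\qquad T=1+\mathcal E(s).$$
Then $s\lesssim1$, and $T$ is finite because $\zeta$ has compact support.

Let $D$ stand for any of the operators $r\dr_r$, $r\dr_{x_i}$, $r^2\dr_t$ on $\U$. We write $f=\cO(s)$ if $|D^kf|\lesssim s$ for every $k\ge0$. The entries of $\nabla^2G_j$ solve \eqref{aniso}, so interior estimates give $r^2\nabla^2G_j/G_j=\cO(s)$. Consequently
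\begin{equation}\label{Os}
D\lambda_j,\quad D\Pi_j,\quad J_j-1,\quad rV_j,\quad r\dr_tY_j\quad\text{are all }\cO(s).
\end{equation}
In particular, \eqref{leg3} gives
\begin{equation}\label{Vlin}
V_j=(1+\kappa_j|\Pi_j|^2)\,\dr_r\lambda_j+\kappa_j(\divg_x\Pi_j+2\Pi_j\cdot\nabla_x\lambda_j)+O(s^2/r).
\end{equation}

\begin{lemma}\label{L:lin}
Let $\varphi$ be smooth with $|\varphi|\lesssim1$, and let $p=|\varphi|s+\sum_D|D\varphi|$. If $f$ is $\lambda_j$ or a component of $\Pi_j$, then for each $D$
$$\Big|\iint_\U\zeta\,v\varphi\,Df\,\frac{dr\,dz}r\Big|\lesssim1+\int\zeta\,ps\,dm .$$
\end{lemma}

\begin{proof}
We have $|D(v\varphi)|\lesssim vp$. For the $x$ and $t$ derivatives we use
\begin{align*}
v\varphi f_{x_i}&=(rv\varphi f_{x_i})_r-(rv\varphi f_r)_{x_i}-r(v\varphi)_rf_{x_i}+r(v\varphi)_{x_i}f_r,\\
2rv\varphi f_t&=(r^2v\varphi f_t)_r-(r^2v\varphi f_r)_t-r^2(v\varphi)_rf_t+r^2(v\varphi)_tf_r .
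\end{align*}
In each line the first two terms are $\equiv0$ and the last two are $O(vps/r)$. This also covers $\dr_r\Pi_j=\nabla_x\lambda_j$.

It remains to treat $\dr_r\lambda_j$. Put $\varphi'=\varphi/(1+\kappa_j|\Pi_j|^2)$. Both $\varphi'$ and $\varphi'\Pi_j$ obey the same bounds as $\varphi$. By \eqref{Vlin} and the case of $x$ derivatives, we may replace $v\varphi\,\dr_r\lambda_j$ by $v\varphi'V_j$. By \eqref{leg2},
$$v\varphi'V_j=(rv\varphi'V_j)_r-r(v\varphi')_rV_j-rv\varphi'\,\dr_t\lambda_j .$$
The first term is $\equiv0$, the second is $O(vps/r)$, and the third has already been treated.
\end{proof}

\subsection{Proof of \eqref{main}}

Put
$$\tau=\min\{1,\ \varepsilon+(1+H)/T\},$$
so that $\varepsilon\le\tau$ and $1\le\tau T$. Call $f$ \emph{small} if $\mathcal E(f)\lesssim\tau^cT$ for some absolute constant $c>0$. We shall prove that $s$ itself is small. Three facts will be used repeatedly.
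\begin{itemize}
\item If $f$ is small, then $\int\zeta|f|s\,dm\lesssim\tau^{c/2}T$, by Cauchy--Schwarz.
\item If $f$ is bounded and small, then $M_0f$ is small, by Lemma \ref{L:cut}(b).
\item If $f=\cO(s)$ is small, then $Df$ is small. Indeed, one integration by parts gives $\mathcal E(Df)\lesssim1+\int\zeta|f|s\,dm$.
\end{itemize}

\noindent{\it Step 1: $D\Pi_j$ is small.} We work in the original coordinates of $G_j$. Write
$$\langle f,g\rangle=\dr_yf\,\dr_yg+\kappa_j\hat\nabla f\cdot\hat\nabla g,\qquad\mathcal L=\dr_y^2+\kappa_j\hat\nabla\cdot\hat\nabla .$$
Each component of $\Pi_j$ is the quotient of a solution by the solution $v_j$. Hence $\hat\dr_t\Pi_j=\mathcal L\Pi_j+2\langle\lambda_j,\Pi_j\rangle$. The function $\Phi=|\Pi_j|^2/2$ has $D\Phi=O(\varepsilon s)$, and so
$$\langle\Pi_j,\Pi_j\rangle=(\mathcal L-\hat\dr_t)\Phi+O(\varepsilon s^2/r^2).$$
Multiply by $rv=hG_j$, where $h=e^{\lambda_0-\lambda_j}$. Up to terms $O(\varepsilon vs^2/r)$, Lemma \ref{L:cut}(a) gives
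\begin{align*}
hG_j(\mathcal L-\hat\dr_t)\Phi&\equiv-h\langle G_j,\Phi\rangle+\Phi\,\hat\dr_t(hG_j)\\
&\equiv v\Phi\,\big[2V_j+(\dr_y+\kappa_j\Pi_j\cdot\hat\nabla+r\hat\dr_t)(\lambda_0-\lambda_j)\big].
\end{align*}
Now pass to $\U$. The Jacobian is $1+O(s)$. By \eqref{leg1} and \eqref{Os},
$$\dr_y=(1+O(s))\dr_r,\qquad\hat\nabla=\nabla_x+(\Pi_j+O(s))\dr_r,\qquad r\hat\dr_t=r\dr_t+O(s)\dr_r .$$
Together with \eqref{Vlin}, this shows that up to $O(\varepsilon vs^2/r)$ we have a sum of terms as in Lemma \ref{L:lin}. In each of them $\varphi$ is a polynomial in $\Pi_j$ vanishing to second order at $0$, so $p\lesssim\varepsilon s$. Therefore
$$\mathcal E(r\dr_r\Pi_j)+\mathcal E(r\nabla_x\Pi_j)\lesssim1+\varepsilon T .$$
These functions are $\cO(s)$, so their $D$-derivatives are small too. The equation for $\Pi_j$ then shows that $r^2\dr_t\Pi_j$ is small. Thus
$$b=\varepsilon s+\sum_D\big(|D\Pi_0|+|D\Pi_1|\big)\quad\text{is small.}$$

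\noindent{\it Step 2: $e$ is small.} By \eqref{leg2} and \eqref{leg3} we have $rR_j=O(b)$ and
$$R_j=\kappa_j\big(\divg_x\Pi_j+2\Pi_j\cdot\nabla_x\lambda_j+|\Pi_j|^2\dr_r\lambda_j\big)+O(bs/r).$$
Also
$$\mathcal R=R_1-R_0-\Pi_0\cdot\nabla_xA-|\Pi_0|^2A_r+O(bs/r),$$
and $v\divg_x\Pi_j\equiv-v\,\Pi_j\cdot\nabla_x\lambda_0$. So up to $O(vbs/r)$, $v\mathcal R$ is equivalent to a sum of terms as in Lemma \ref{L:lin}, with $\varphi$ a polynomial in $\Pi_0,\Pi_1$ vanishing at $0$. For these $p\lesssim b$. Proposition \ref{P:id} now gives
$$\mathcal E(e)\lesssim1+H+\int\zeta\,bs\,dm .$$
Since $e=\cO(s)$ we also have $\mathcal E(e)\lesssim T$. Hence $e$ is small.\medskip

\noindent{\it Step 3: a nearly affine distance function.} This is where we use $\kappa\ne1$. Both $Y_0$ and $\sqrt\kappa\,Y_1$ equal $\psi+O(r)$. Put $w=Y_1-Y_0$ and $c_\kappa=\sqrt\kappa/(\sqrt\kappa-1)$. Then
$$\rho=\frac{\sqrt\kappa\,Y_1-Y_0}{\sqrt\kappa-1}=Y_0+c_\kappa w$$
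is $O(r)$ and has order $1$. On $\Omega$ it equals $y+c_\kappa w$. Since $w_r=e$,
$$\dr_y\rho-1=c_\kappa\frac eJ,\qquad\hat\dr_t\rho=c_\kappa\Big(w_t-\frac{eY_t}J\Big),\qquad\hat\nabla\rho=c_\kappa\Big(\nabla_xw-\frac{e\nabla_xY}J\Big).$$
The function $r(V_1-V_0)$ is $\cO(s)$, and it is small by \eqref{dV}. The identities \eqref{w} hold in every dimension, so $rw_t$ is small. By \eqref{leg1} and \eqref{leg2}, $\nabla_xw=(r\dr_r-1)(\Pi_1-\Pi_0)$, so $D\nabla_xw$ is small.

For the rest of this step and in Step 4 we use the original coordinates of $\Omega$. We have shown that
$$\gamma=|\rho_y-1|+r|\rho_t|+r|\nabla^2\rho|\quad\text{is small.}$$

We may also arrange that $\rho\approx r$. Indeed, $\rho-\delta=\int_\psi^y(\rho_y-1)\,dy'$, and $\rho_y$ is bounded. So if $|\rho-\delta|\ge\delta/2$ at $Z$, then $|\rho_y-1|\ge1/4$ at a point below $Z$ of comparable height. Since $\rho_y$ has order $0$, this forces $M_0\gamma(Z)\gtrsim1$. Choose a smooth function $\Lambda\approx1$ such that $\Lambda(\rho/r)=\rho/r$ wherever $|\rho-\delta|\le\delta/2$, and replace $\rho$ by $r\Lambda(\rho/r)$. The new $\rho$ has order $1$ and is comparable to $r$. The new $\gamma$ is at most $\gamma+CM_0\gamma$, so it is still small.\medskip

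\noindent{\it Step 4: $\alpha_0$ is small, and $H_\F(\omega|\sigma)\lesssim T$.} The function $\tilde A=\log(\rho/G)$ is adapted to $\sigma$; put $a=r|\nabla\tilde A|$. Differentiating $G=\rho e^{-\tilde A}$ gives
\begin{equation}\label{flat}
\frac G\rho=v\big(1+O(a+\gamma)\big),\qquad\nabla^2G=-G\nabla^2\tilde A+O\big((a+\gamma)Gr^{-2}\big).
\end{equation}
Since $v=G_y$, Lemma \ref{L:cut}(a) gives
$$v(\rho_t-\Delta\rho)\equiv-G(\dr_t-\Delta)(\rho_y-1)\equiv2\Delta G\,(\rho_y-1)=O(s\gamma Gr^{-2}).$$
Thus \eqref{ent2} with $U=\rho$ yields
$$H_\F(\omega|\sigma)+\mathcal E(a)\lesssim1+\int\zeta\,\gamma\,(s+a+\gamma)\,dm .$$
Entropy is non-negative, so $a$ is small, and
\begin{equation}\label{HT}
H_\F(\omega|\sigma)\lesssim T .
\end{equation}

Next take the inner product of the second identity in \eqref{flat} with $r^2\nabla^2G/G$. We have
$$-r^2\nabla^2G:\nabla^2\tilde A\equiv\divg(r^2\nabla^2G)\cdot\nabla\tilde A=O(saGr^{-2}).$$
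Hence $\mathcal E(\alpha_0)\lesssim1+\int\zeta(a+\gamma)s\,dm$, and $\alpha_0$ is small.\medskip

\noindent{\it Step 5: conclusion.} The entries of $\nabla^2G_1/v_1$ are $\dr_y\lambda_1$, $\hat\nabla\lambda_1$ and $\hat\nabla\Pi_1+\Pi_1\otimes\hat\nabla\lambda_1$. Since $r\dr_r\lambda_1=J_1-1$ and $\nabla_x\lambda_1=\dr_r\Pi_1$, we get $\alpha_1\lesssim|J_1-1|+b$. Moreover $|J_1-1|\le|e|+|J_0-1|\lesssim|e|+\alpha_0$. So $\alpha_1$ is small, and therefore $s$ is small.

This says that $T\lesssim\tau^cT$. As $T$ is finite, $\tau\ge c_0$ for some $c_0=c_0(n,L,\kappa)>0$. If $\varepsilon\le c_0/2$, it follows that $T\le2(1+H)/c_0$. Combined with \eqref{HT}, this is \eqref{main}.

\subsection{Consequences}

If $\omega\in A_\infty(\omega^\kappa)$, then \eqref{main} and Lemma \ref{L:meas}(a) give $\omega\in A_\infty(\sigma)$, and \eqref{LM} follows from \eqref{known}. (For $n=1$, \eqref{known} is obtained by adding a dummy spatial variable.) Conversely, under \eqref{LM} both measures are in $A_\infty(\sigma)$. This proves (i).

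By \eqref{main} and Lemma \ref{L:meas}(b),(c), the part of $\omega$ that is absolutely continuous with respect to $\omega^\kappa$ is absolutely continuous with respect to $\sigma$. This is (ii).\qed

\begin{proof}[Proof of Corollary \ref{C1}]
If \eqref{LM} holds, take $\mu=\sigma$ and $p$ large \cite{LM}.

For the converse, reverse time, so that $\omega$ and $\omega^\kappa$ are the measures attached to the two equations. Let $\nu$ be either of them, and let $E$ be a compact subset of a closed cube $Q$. Let the corresponding component of $f$ decrease to $1_E$, and let the other be zero. By (G3), $N(u)\gtrsim\nu(E)/\nu(Q)$ on $2Q$. Hence
$$\big(\nu(E)/\nu(Q)\big)^p\mu(2Q)\le C\mu(E).$$
The case $E=Q$ shows that $\mu$ is doubling, and the general case then gives $\nu\in A_\infty(\mu)$. So $\omega\in A_\infty(\omega^\kappa)$, and Theorem \ref{T1}(i) gives \eqref{LM}.
\end{proof}

\end{document}
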